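# Inherent structures of constrained kinetic models beyond one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisanti, Ritort, Rocco and Sellitto found that the Stillinger–Weber configurational entropy of the constrained Ising chain does not depend on the asymmetry $a$ of the constraint. They asked whether this can also happen in higher dimensions. We prove that on the hypercubic lattice the coincidence fails in every dimension $D\ge2$ and at every temperature. We compute the entropy near close packing and show that it determines $a$ up to the reflection $a\to1-a$. The typical inherent-structure energy also separates any two inequivalent values of $a$, except at finitely many temperatures at most. In contrast, when $D$ chains are threaded through the same sites in independent random orders, the averaged distribution of inherent structures is exactly independent of $a$, for every $D$ and every size.

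## I. Introduction

Stillinger and Weber (SW) [1] proposed to describe a glass former through the local energy minima, or inherent structures (IS), into which its configurations fall when quenched. The statistics of these minima define a configurational entropy. A quench is a dynamical rule, so this entropy need not be fixed by the energy function alone [2]. One would like to know how much of the dynamics it records.

Kinetically constrained models [3–6] are well suited to this question, because their rates can be changed without affecting their thermodynamics. Crisanti, Ritort, Rocco and Sellitto [7] studied a family that contains the symmetric Fredrickson–Andersen model ($a=1/2$) and the fully asymmetric East model ($a=0,1$). In one dimension they found the same SW entropy for every $a$, although relaxation is Arrhenius in the first case and super-Arrhenius in the second. They defined the family in all dimensions and left open whether the coincidence extends beyond the chain.

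The one-dimensional picture was completed by De Smedt, Godrèche and Luck [8]. They obtained the exact large-deviation function of the IS energy at every temperature, and showed that the pair correlations do not depend on $a$ either. Related chains are reviewed in Refs. [9,10].

Beyond the chain, the results known to us concern the symmetric model, whose quench is the reaction $A+A\to A$ of immobile particles. Abad [11], extending the method of Ref. [12], found its mean density on the Bethe lattice and treated the square lattice by truncations and simulations. Penrose and Sudbury [13] proved exact formulas on trees, and normal approximations, for a related annihilation process. We know of no result on the dependence on $a$ for $D\ge2$.

Here we settle the question for the family of Ref. [7], with an independent asymmetry allowed along each axis. The answer is negative on all hypercubic lattices with $D\ge2$. It is positive on a class of random graphs of arbitrary even degree, of which the ring is the simplest member.

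Section II defines the models. Section III treats the SW entropy in both geometries, and Section IV the typical IS energy. Section V gives our conclusions. Three Appendices contain the longer proofs.

## II. The models

### A. The constrained model on the hypercubic lattice

The spins take the values $\sigma_i=0,1$, and the energy is $E=-\sum_i\sigma_i$. A site with $\tau_i=1-\sigma_i=1$ is called a defect. The flip rates are

$$
{\cal W}(\sigma_i\to1-\sigma_i)=\sum_{\mu=1}^D\big(a_\mu\tau_{i+\mu}+b_\mu\tau_{i-\mu}\big)\,\min\big[1,e^{-\beta\Delta E}\big],\tag{1}
$$

with $0\le a_\mu\le1$ and $b_\mu=1-a_\mu$. For $a_\mu\equiv a$ this is the model of Ref. [7], with time rescaled by $D$. We write $\epsilon_\mu=a_\mu-\frac12$ and $|\epsilon|^2=\sum_\mu\epsilon_\mu^2$. Reflecting the axis $\mu$ changes the sign of $\epsilon_\mu$.

In equilibrium the $\tau_i$ are independent, with mean $q=1/(1+e^\beta)$. Positive temperatures correspond to $0<q\le1/2$, but our results hold for $0<q<1$.

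As in Ref. [7], the IS of a configuration is the state in which the zero-temperature dynamics stops. During this quench no defect is created. A defect at $j$ removes a neighboring defect at $i$ at rate $w(j\to i)$, where $w(i+\mu\to i)=a_\mu$ and $w(i\to i+\mu)=b_\mu$. These rates obey

$$
w(i\to j)+w(j\to i)=1,\qquad \sum_j w(j\to i)=\sum_j w(i\to j)=D.\tag{2}
$$

An IS is a set $I$ of defects no two of which are adjacent. If $N=|I|$ and there are $V$ sites, its energy per site is $e=-1+N/V$. For any set of sites $K$, we denote by $B(K)$ the number of bonds with both ends in $K$.

We use two finite lattices with $V=L^D$. One is the open box, where terms of (1) that refer to outside sites are dropped. The other is the torus, for which we take $L\ge6$ even.

### B. Superposed chains

Let $\pi_1,\dots,\pi_D$ be independent, uniformly distributed cyclic permutations of $V\ge3$ sites. Replace $i\pm\mu$ by $\pi_\mu^{\pm1}(i)$ in (1). Every site then lies on $D$ closed chains and has $2D$ bonds, with the same rates as on the lattice. For $D=1$ this is the ring of Ref. [7].

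## III. The Stillinger and Weber entropy

### A. Definition

The set of IS, and hence their number, is trivially independent of the $a_\mu$. The question concerns the entropy that Ref. [7] extracts from the probability of reaching a given energy when an equilibrium state is quenched. In the thermodynamic limit this is

$$
s_c(e)=\beta e+\Sigma(1+e)+{\rm const},\qquad
\Sigma(\rho)=\lim_{\eta\downarrow0}\lim_{L\to\infty}\frac1V\ln P\big(|N/V-\rho|<\eta\big).\tag{3}
$$

We define $\Sigma$ on open boxes. Appendix A shows that the inner limit may be read as either an upper or a lower limit. It also shows that $\Sigma$ is concave, vanishes at a single density $\rho_\infty$, and satisfies

$$
\Sigma(\rho)=\inf_{z>0}\big[\psi(z)-\rho\ln z\big],\qquad \psi(z)=\lim_{L\to\infty}\frac1V\ln\langle z^N\rangle .\tag{4}
$$

### B. The hypercubic lattice

Put

$$
F=1-\frac q2,\qquad y=\frac{q^2}{F^2},\qquad \xi_\mu=\frac{\epsilon_\mu^2}{(2D-1)^2},
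$$

and let $X_k$ be the $k$-th elementary symmetric polynomial of $\xi_1,\dots,\xi_D$, with $X_0=1$.

**Result 1.** *Let $D\ge2$ and $0<q<1$. As $\delta\downarrow0$,*

$$
\Sigma\big(\tfrac12-\delta\big)=\tfrac12\ln(qF)+\delta\Big(1+\ln\frac{\lambda}{2\delta}\Big)+O(\delta^\gamma),\qquad \gamma=2-\frac3{2D}\ge\frac54,\tag{5}
$$

*where*

$$
\lambda=\frac Fq\sum_{k=0}^{D-1}\Big(1-\frac kD\Big)\Big[\frac{y}{4(2k+1)}-\frac1{2k-1}\Big](-y)^kX_k-\frac12 .\tag{6}
$$

*The number $\lambda$ is positive and strictly increasing in each $|\epsilon_\mu|$.*

At equal temperature, the functions $\Sigma$ of two models therefore differ by $\delta\ln(\lambda/\lambda')+O(\delta^\gamma)$. The additive constant in (3) cannot absorb this difference. In particular, **for $D\ge2$ and any one temperature, the models with parameters $a$ and $a'$ have the same SW entropy if and only if $a'=a$ or $a'=1-a$.**

On the square lattice at infinite temperature, for example, $\lambda=\frac76+\frac{26}{729}|\epsilon|^2$. The polynomial $X_D$ does not appear in (6). For $D=1$ it is the only term that could have carried the asymmetry.

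The proof has three steps.

*Factorization.* Fix an IS $I$, and split its complement into connected components $K$. Consider a modified quench in which the sites of $I$ hold permanent defects, and any attempt to remove one of them is recorded as a failure. Until the first failure this is the true quench. In the modified quench different components evolve independently. Hence

$$
P(I)=q^{|I|}\prod_K\omega(K),\tag{7}
$$

where $\omega(K)\le1$ is the probability that $K$ ends up empty without causing a failure.

If $K$ is a single bulk site, a defect there is removed at rate $D$ and causes a failure at rate $D$, by (2). So $\omega(K)=1-q+q/2=F$.

On the torus, $2D|I|$ of the $DV$ bonds touch $I$, so $\sum_KB(K)=DV-2D|I|$. Equation (7) becomes

$$
z^{|I|}P(I)=(zqF)^{V/2}\prod_{K:\,|K|\ge2}\zeta(K),\qquad
\zeta(K)=\frac{\omega(K)}{F^{|K|}}\Big(\frac F{zq}\Big)^{B(K)/2D}.\tag{8}
$$

*Vacancies.* Deleting one defect from a checkerboard creates a component made of a site and its $2D$ neighbors. We call it a star. It has $B=2D$, and its weight is

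$$
\zeta({\rm star})=\frac\lambda z,\qquad \lambda=\frac{\omega({\rm star})}{qF^{2D}}>0.\tag{9}
$$

Appendix B evaluates this probability, obtains (6), and proves the monotonicity. Appendix C shows that every other component with at least two sites has $B\ge4D-3>2D$. One consequence is the exact formula

$$
P\big(N=\tfrac V2-1\big)=V\lambda\,(qF)^{V/2},
$$

so the models already differ on each finite torus. Appendix C also bounds the total weight of the larger components, and proves that

$$
\psi(z)=\tfrac12\ln(zqF)+\frac\lambda{2z}+O(z^{-\gamma}),\qquad z\to\infty.\tag{10}
$$

*Legendre transform.* Set $\rho=\frac12-\delta$ and $z=e^v\lambda/(2\delta)$ in (4). By (10), uniformly for $|v|\le1$,

$$
\psi(z)-\rho\ln z=\tfrac12\ln(qF)+\delta\Big(\ln\frac\lambda{2\delta}+v+e^{-v}\Big)+O(\delta^\gamma).
$$

The left side is convex in $v$. For small $\delta$ it is larger at $v=\pm1$ than at $v=0$, so its global minimum lies in $|v|\le1$. Since $\min_v(v+e^{-v})=1$, we obtain (5).

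### C. Superposed chains

One might attribute Result 1 to the larger number of neighbors. The next result excludes this explanation.

**Result 2.** *Consider the superposed chains, with any $D\ge1$, $V\ge3$ and $q$. Averaged over the permutations, the distribution of the set of defects at any time of the quench does not depend on $a_1,\dots,a_D$. In particular, neither does the distribution of the IS energy.*

It is enough to vary one $a=a_\mu$ at a time, with the other permutations held fixed. Write $\pi=\pi_\mu$ and $b=1-a$. Let $S$ be the set of defects, and $r(x,S)$ the rate at which the other chains remove $x\in S$.

Let $M$ be the set of arcs $x\to\pi(x)$ with both ends in $S$, and put $n=|S|$, $k=|M|$. The pair $(S,M)$ is a Markov chain. A site $x$ is removed, together with its arcs, at rate

$$
r(x,S)+a\,o+b\,i,
$$

where $i,o\in\{0,1\}$ count the arcs of $M$ entering and leaving $x$. For $n<V$, the arcs of $M$ split $S$ into $m=n-k$ directed paths, counting isolated sites as paths. For $n=V$ they form a single cycle.

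We claim that the probability of $(S,M)$ at time $t$ has the form $f_t(S,k)$, with $f_t$ independent of $a$.

At $t=0$ and for $n<V$, the number of cyclic permutations that induce exactly $M$ on $S$ is

$$
(V-n-1)!\,\prod_{l=0}^{m-1}(V-n-l).
$$

To see this, order the other $V-n$ sites cyclically and insert the $m$ paths into distinct gaps. For $n=V$ the number is $1$. The initial probability thus depends only on $S$ and $k$.

Next, count the states on $S\cup\{x\}$ that reduce to $(S,M)$ when $x$ is removed. Let $c_{io}$ be their number for given $i,o$. The site $x$ can be isolated, be attached to the end or the start of a path, or join two distinct paths. For $n+1<V$ this gives

$$
c_{00}=1,\qquad c_{10}=c_{01}=m,\qquad c_{11}=m(m-1).
$$

For $n+1=V$ the site $x$ must close the cycle. Then $c_{11}=1$ if $m=1$, and all the numbers vanish otherwise.

In both cases $c_{io}=c_{oi}$, so $a\,o+b\,i$ can be replaced by $(i+o)/2$ in the sum over $i$ and $o$. The master equation therefore closes on functions of $(S,k)$:

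$$
\begin{aligned}
\frac{d f_t(S,k)}{dt}={}&-\Big[k+\sum_{x\in S}r(x,S)\Big]f_t(S,k)\\
&+\sum_{x\notin S}\sum_{i,o}c_{io}\Big[r(x,S\cup\{x\})+\frac{i+o}2\Big]f_t(S\cup\{x\},k+i+o).
\end{aligned}\tag{11}
$$

Neither this finite linear system nor its initial condition contains $a$. Its solution solves the master equation for every $a$, and uniqueness proves the claim. Summing over $M$ gives Result 2.

The case $D=1$ is the coincidence of Refs. [7,8], here on every finite ring. The proof used nothing about the function $r$. An asymmetry is thus invisible on average along any chain that is threaded independently of the remaining constraints.

## IV. Analysis of the typical energy

Result 1 concerns rare IS. We now return to the hypercubic lattice and study the energy $-1+\rho_\infty$ that a quench typically produces.

**Result 3.** *The density $\rho_\infty$ is analytic in $q$ on a neighborhood of $[0,1]$, and*

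$$
\rho_\infty=q-Dq^2+\frac{D(2D-1)}2q^3-\Big[\frac{D(2D-1)(3D-2)}6-\frac{D(D-1)}{12}-\frac{D-1}6|\epsilon|^2\Big]q^4+O(q^5).\tag{12}
$$

*For $D\ge2$, two models with different $|\epsilon|^2$ have different typical IS energies at all but finitely many temperatures. For $D\ge2$ and $q\le1/(250D^3)$, the density $\rho_\infty$ is strictly increasing in each $|\epsilon_\mu|$.*

Analyticity is proved in Appendix A. For the expansion we use the hierarchy of cluster correlations [7,11,12,14]. On the torus let $c_S(t)=\langle\prod_{i\in S}\tau_i(t)\rangle$ and $w(j\to S)=\sum_{i\in S}w(j\to i)$. Then

$$
\frac{dc_S}{dt}=-B(S)\,c_S-\sum_{j\notin S}w(j\to S)\,c_{S\cup\{j\}}.\tag{13}
$$

We have $c_S(0)=q^{|S|}$, and $c_S$ decays exponentially if $B(S)\ge1$. Integrate (13) over all times and iterate, starting from $S_0=\{0\}$. This gives

$$
c_{\{0\}}(\infty)=\sum_{n\ge0}(-1)^nA_nq^{n+1},\qquad
A_n=\sum_{j_1,\dots,j_n}\prod_{k=1}^n\frac{w(j_k\to S_{k-1})}{B(S_k)},\tag{14}
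$$

where $A_0=1$, $j_k\notin S_{k-1}$ and $S_k=S_{k-1}\cup\{j_k\}$.

Along each axis, as many bonds leave a set in the positive direction as in the negative one. Consequently

$$
\sum_{j\notin S}w(j\to S)=D|S|-B(S).\tag{15}
$$

Each $S_k$ is connected, so $B(S_k)\ge k$, and (15) gives $0\le A_n\le D^n$. Moreover $A_n$ does not depend on $L$ once $L$ is large. By the locality shown in Appendix A, the series (14) converges to $\rho_\infty$ for $q<1/D$, with $A_n$ computed on the infinite lattice.

If no loop ever closed, $B(S_k)$ would equal $k$, and (15) would give

$$
A_n=\prod_{k=1}^n\frac{(D-1)k+1}k
$$

for all asymmetries. These coefficients sum to $q[1+(D-1)q]^{-D/(D-1)}$, which is Abad's formula for the symmetric model on the Bethe lattice [11]. On the hypercubic lattice they are correct for $n\le2$.

For $n=3$ the last site can complete a plaquette, and the denominator is then $4$ instead of $3$. By translation invariance we may sum over all starting sites of a fixed plaquette. Let $c$ be the corner opposite to $j_3$, let $u,u'$ be the other two corners, and put

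$$
g=w(u\to c)+w(u'\to c).
$$

The histories that build $\{c,u,u'\}$ have total weight $g/2$, because the two ways of building the first bond have weights adding up to $1$. Opposite sides of the plaquette are translates of each other, so $w(j_3\to S_2)=g$ as well. In the plane $\mu\nu$, the four choices of $c$ give $g=1\pm\epsilon_\mu\pm\epsilon_\nu$. Hence

$$
A_3=\frac{D(2D-1)(3D-2)}6-\Big(\frac13-\frac14\Big)\sum_{\mu<\nu}2\big(1+\epsilon_\mu^2+\epsilon_\nu^2\big),
$$

which proves (12).

For $D\ge2$, the difference of $\rho_\infty$ between two models with different $|\epsilon|^2$ is therefore analytic on $[0,1]$ and not identically zero. It has finitely many zeros there.

Finally, by reflection symmetry $A_n$ is a polynomial of degree at most $n/2$ in $\epsilon_\mu^2\in[0,\frac14]$. Markov's inequality [15] states that a polynomial of degree $k$, with values in $[0,H]$ on an interval of length $\ell$, has derivative at most $k^2H/\ell$ in modulus on that interval. Thus $|\partial A_n/\partial(\epsilon_\mu^2)|\le n^2D^n$. For $q\le1/(250D^3)$ it follows that

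$$
\frac{\partial\rho_\infty}{\partial(\epsilon_\mu^2)}\ge\frac{D-1}6q^4-q\sum_{n\ge4}n^2(Dq)^n\ge\Big(\frac D{12}-17D^4q\Big)q^4>0 .
$$

This completes the proof of Result 3.

## V. Conclusions

Among hypercubic lattices, the SW entropy is independent of the asymmetry only in one dimension. For $D\ge2$, its behavior near close packing at any single temperature fixes $|a-\frac12|$. The argument of Ref. [7], which rests on different dynamics sharing one entropy, therefore does not carry over to these lattices. This does not imply that the entropy controls their relaxation.

The coincidence itself is not restricted to coordination number two. It comes from a symmetry between entering and leaving bonds in the counting of configurations, and that symmetry is exact for any number of randomly superposed chains. On the lattice, plaquettes make the asymmetry visible in the typical energy, and sublattice order makes it visible near close packing.

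Two limitations remain. Result 2 concerns the average over graphs and makes no claim about rare events on an individual graph. Also, we have proved monotonicity of the typical energy only at low temperature, and have not shown that the finite exceptional set in Result 3 is empty.

## Appendix A: The thermodynamic limit

**Existence of $\Sigma$.** We adapt Lanford's subadditivity argument [16]. Let $P_L(\rho,\eta)$ be the probability in (3). Pack the box of side $L$ with boxes of side $\ell$, separated by layers one site thick. As $L\to\infty$, the uncovered fraction tends to $\kappa_\ell=1-[\ell/(\ell+1)]^D$.

If the uncovered sites start without defects, the small boxes evolve independently. So, whenever $\kappa_\ell<\eta$,

$$
\liminf_{L\to\infty}\frac{\ln P_L(\rho,2\eta)}{L^D}\ge\frac{\ln P_\ell(\rho,\eta)}{(\ell+1)^D}+\kappa_\ell\ln(1-q).
$$

Take the upper limit in $\ell$, and then let $\eta\downarrow0$. This shows that both readings of (3) agree. Assigning two different densities to fixed fractions of the small boxes proves concavity in the same way.

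Since $N/V$ lies in a compact interval, it obeys a large-deviation principle with the convex, lower semicontinuous rate function $-\Sigma$. Varadhan's lemma and convex duality then give (4) [17].

**Locality.** We use a construction familiar from sequential adsorption [13]. Give each bond an independent exponential time $t_b$ of mean one, and an independent arrow that points from $j$ to $i$ with probability $w(j\to i)$. At time $t_b$, remove the defect at the head of the arrow if both ends carry defects. This reproduces the quench: after $t_b$ one end of the bond is empty for good, so later attempts on it would have no effect.

The variables $U_b=1-e^{-t_b}$ are uniform on $[0,1]$. Let $C(i)$ be the set of sites reached from $i$ along paths on which $U_b$ decreases, including $i$. Tracing removals backwards in time shows that the final state of $i$ depends only on the bond variables and the initial spins in $C(i)$.

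Call $i$ bad if a decreasing path of $r$ bonds starts there. This has probability at most $(2D)^r/r!$. Hence the quench is well defined on the infinite lattice, and is the local limit of the quench on boxes and tori. Let $\rho_\infty$ be its final density.

Let $g_i$ be the final value of $\tau_i$ when the quench is restricted to the ball of radius $r$ around $i$. In a box, $|N-\sum_ig_i|$ is at most the number of bad sites plus $O(rL^{D-1})$. Also $|\langle g_i\rangle-\rho_\infty|\le(2D)^r/r!$.

For fixed $r$, both $\sum_ig_i$ and the number of bad sites are functions of $O(V)$ independent variables, and each variable changes them by a bounded amount. By the bounded-differences inequality [18], a deviation of order $V$ from their means has exponentially small probability. Choosing $r$ large gives

$$
P(|N/V-\rho_\infty|>\eta)\le e^{-c(\eta)V},\qquad c(\eta)>0,
$$

for every $\eta>0$ and large $V$. So $\rho_\infty$ is the only zero of $\Sigma$.

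**Analyticity.** We first show that $\langle s^{|C(0)|}\rangle<\infty$ for some $s>1$. The comparison with a branching process used here also appears in the analysis of local algorithms [19].

Explore $C(0)$ as follows, starting from the origin with label $1$. Always process the discovered, unprocessed site with the largest label $x$, and reveal its bonds to unprocessed sites. A neighbor whose bond has $U_b<x$ is discovered with label $U_b$, and keeps its largest label if it is discovered more than once. Bonds to processed sites can be ignored, since those sites already have larger labels. The procedure finds all of $C(0)$ and reveals each bond at most once.

Thus $|C(0)|$ is dominated by the total size of a branching process in which an individual with label $x$ draws $2D$ independent uniform labels and keeps those below $x$ as children. The generating function of that size is the limit of the increasing iteration

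$$
G(x)\mapsto s\Big(1-x+\int_0^xG\Big)^{2D},
$$

started from $G=1$. It is bounded by any fixed point $G\ge1$.

Such a fixed point is $G=sH^{2D}$, where $H'=sH^{2D}-1$ and $H(0)=1$. For $s=1$ the solution is $H\equiv1$. By continuous dependence on $s$, the solution exists on all of $[0,1]$ for some $s>1$, and it satisfies $H\ge1$. This proves the moment bound.

Given the bond variables, the probability that the origin ends as a defect is a polynomial in $q$. For complex $q$ its modulus is at most $(|q|+|1-q|)^{|C(0)|}$. Its average $\rho_\infty$ is therefore holomorphic in the ellipse $|q|+|1-q|<s$, which contains $[0,1]$.

## Appendix B: Analytical calculation of $\lambda$

Consider a star with center $v$, and write $m=2D-1$. For each leaf $j$ define $\theta_j$ by

$$
w(v\to j)=\tfrac12+m\theta_j .
$$

The two leaves on the axis $\mu$ have opposite values of $\theta_j$, with $\theta_j^2=\xi_\mu$. All neighbors of a leaf other than $v$ belong to $I$.

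While $v$ is empty, a defect at $j$ has $m$ active bonds and is removed at rate $D-w(v\to j)$. It therefore disappears without a failure with probability $\frac12-\theta_j$. The case in which $v$ starts empty contributes

$$
(1-q)\prod_j(F-q\theta_j)
$$

to $\omega({\rm star})$.

If $v$ starts as a defect, some leaf $j$ must remove it at some time $t$. Put $u=e^{-2Dt}$. Before $t$, a defect on a leaf is removed at rate $D$ and attacks a neighbor at rate $D$. Each leaf $l\ne j$ must be empty from the start, or be removed before $t$, or be untouched until $t$ and removed harmlessly afterwards. It contributes the factor

$$
1-q+\tfrac q2(1-u)+qu\big(\tfrac12-\theta_l\big)=F-q\theta_lu .
$$

The leaf $j$ must hold a defect that is untouched until $t$, removes $v$, and then disappears harmlessly. It contributes $qu(\frac12-m\theta_j)(\frac12-\theta_j)\,dt$. Hence

$$
\omega({\rm star})=(1-q)\prod_j(F-q\theta_j)+\frac{q^2}{2D}\int_0^1\!du\sum_j\big(\tfrac12-m\theta_j\big)\big(\tfrac12-\theta_j\big)\prod_{l\ne j}(F-q\theta_lu).\tag{B1}
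$$

Let $R(u)=\prod_\mu(F^2-q^2\xi_\mu u^2)$, and let $R_\mu$ be the same product without the factor $\mu$. The two leaves on the axis $\mu$ contribute

$$
\big[2F\big(\tfrac14+m\xi_\mu\big)-2Dq\,\xi_\mu u\big]R_\mu(u)
$$

to the sum in (B1). Since $R'=-2q^2u\sum_\mu\xi_\mu R_\mu$, the second term is a total derivative after summing over $\mu$. It adds $\frac q2[R(1)-R(0)]$ to $\omega({\rm star})$. Therefore

$$
\omega({\rm star})=F\,R(1)-\frac q2F^{2D}+\frac{q^2F}D\sum_\mu\big(\tfrac14+m\xi_\mu\big)\int_0^1R_\mu\,du .
$$

By (9), $\lambda=(F/q)\Phi-\frac12$, where

$$
\Phi=\prod_\mu(1-y\xi_\mu)+\frac yD\sum_\mu\big(\tfrac14+m\xi_\mu\big)\int_0^1\prod_{\nu\ne\mu}(1-y\xi_\nu u^2)\,du .\tag{B2}
$$

Expanding the products, the coefficient of $(-y)^kX_k$ in $\Phi$ is

$$
1+\frac{y(D-k)}{4D(2k+1)}-\frac{mk}{D(2k-1)}=\Big(1-\frac kD\Big)\Big[\frac y{4(2k+1)}-\frac1{2k-1}\Big].
$$

This proves (6).

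For the monotonicity let $D\ge2$. Define $Q(u)=\prod_{\nu\ne1}(1-y\xi_\nu u^2)$, and let $Q_\mu$ also omit the factor $\mu$. Because $y\le4$ and $\xi_\nu\le1/(4m^2)$, these functions are positive and non-increasing on $[0,1]$. From (B2),

$$
\frac1y\frac{\partial\Phi}{\partial\xi_1}=-Q(1)+\frac mD\int_0^1Q\,du-\frac yD\sum_{\mu\ne1}\big(\tfrac14+m\xi_\mu\big)\int_0^1u^2Q_\mu\,du .
$$

Since $Q(1)\le\int_0^1Q\,du$, the first two terms together are at least

$$
\frac{D-1}D\int_0^1Q\,du=\frac1D\sum_{\mu\ne1}\int_0^1(1-y\xi_\mu u^2)\,Q_\mu\,du .
$$

Chebyshev's integral inequality gives $\int_0^1u^2Q_\mu\,du\le\frac13\int_0^1Q_\mu\,du$. Also $y(\frac14+2D\xi_\mu)\le1+2D/m^2\le\frac{13}9$. It follows that

$$
\frac1y\frac{\partial\Phi}{\partial\xi_1}\ge\frac1D\sum_{\mu\ne1}\int_0^1\big[1-y\big(\tfrac14+2D\xi_\mu\big)u^2\big]Q_\mu\,du\ge\frac{14}{27D}\sum_{\mu\ne1}\int_0^1Q_\mu\,du>0 .
$$

By symmetry, the same holds for every $\xi_\mu$.

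## Appendix C: Bounds near close packing

We prove (10) for $D\ge2$. The argument is of the Peierls type used for hard-core lattice gases [20], applied to the dynamical weights (8).

**Small components.** On the torus, let $K$ be a component with at least two sites, and let $\deg$ denote the degree within $K$. We show that $K$ is a star or has $B(K)\ge4D-3$.

Take a bond $ij$ of $K$, and one of the $2(D-1)$ unit vectors $f$ perpendicular to it. The sites $i+f$ and $j+f$ are adjacent, so at least one of them lies outside $I$, and hence in $K$. Therefore

$$
\deg i+\deg j\ge2D,\tag{C1}
$$

with strict inequality if $ij$ lies on a plaquette contained in $K$.

Suppose that $K$ contains a path $i_1i_2i_3i_4$. Apply (C1) to $i_1i_2$ and to $i_3i_4$. If $i_1$ and $i_4$ are not adjacent, at least $4D-3$ bonds of $K$ touch these four sites. If they are adjacent, the four sites form a plaquette, and the number is at least $(4D+2)-4$.

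If there is no such path, $K$ consists of a center $v$ and leaves of degree one, because the torus has no triangles. By (C1), $\deg v\ge2D-1$. Suppose that some neighbor $v+f$ were in $I$, and choose a leaf $v+g$ with $g\perp f$. Then $v+f+g$ would lie in $K$, and the leaf would have degree at least two. So $K$ is a star.

**Upper bound.** Given $I$, add to it the centers of all its stars. The result is an IS $I'$ without stars, whose components with at least two sites are the remaining ones of $I$. The set $I$ is recovered by deleting a subset of $I'$, and $|I'|\le V/2$. By (8) and (9), the total weight of all $I$ with a given $I'$ is at most $(1+\lambda/z)^{V/2}$ times the weight of $I'$.

At most two sets $I'$ have a given family of components with at least two sites. Indeed, membership in $I'$ changes across a bond exactly when that bond lies in no component, so the state of one site determines all the others. Hence, on the torus,

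$$
\langle z^N\rangle\le2\,(zqF)^{V/2}\Big(1+\frac\lambda z\Big)^{V/2}\exp\sum_{K:\,B(K)\ge4D-3}\zeta(K).\tag{C2}
$$

Since $\omega\le1$, $\frac12\le F\le1$ and $|K|\le2B(K)$, a component with $B$ bonds has $\zeta\le4^B(zq)^{-B/2D}$. There are at most $V(2D)^{2B}$ such components, because each is traced by a walk that uses every one of its bonds twice. For large $z$, the sum in (C2) is thus at most

$$
V\sum_{B\ge4D-3}\big[16D^2(zq)^{-1/2D}\big]^B=V\,O(z^{-\gamma}).
$$

Finally, the torus contains an open box of side $L-1$. Requiring the remaining sites to start empty gives

$$
\langle z^N\rangle_{\rm torus}\ge(1-q)^{L^D-(L-1)^D}\langle z^N\rangle_{\rm box}.
$$

The upper bound in (10) follows.

**Lower bound.** In the open box, take the checkerboard of even sites. Delete a set $\Delta$ of even sites, no two at graph distance $2$ and all at distance at least $3$ from the boundary. The complement then consists of $|\Delta|$ stars and of single sites. Each single site on the boundary has $\omega\ge1-q$. By (7),

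$$
\langle z^N\rangle\ge(zqF)^{V/2}\,e^{-O(L^{D-1})}\sum_\Delta x^{|\Delta|},\qquad x=\lambda/z .
$$

The sum is a hard-core partition function on $V/2-O(L^{D-1})$ sites, each of which excludes at most $2D^2$ others. Build it by admitting the sites one at a time. At each step the new site is unblocked with probability at least $(1+x)^{-2D^2}$, so the sum grows by a factor of at least $1+x(1+x)^{-2D^2}$. Therefore

$$
\psi(z)\ge\tfrac12\ln(zqF)+\tfrac12\ln\big[1+x(1+x)^{-2D^2}\big]=\tfrac12\ln(zqF)+\frac\lambda{2z}-O(z^{-2}).
$$

Since $\gamma<2$, this completes the proof of (10).
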